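\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A Short Proof of Addington's Theorem on the Intersection of Four Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathcal M}
\newcommand{\Mt}{{\tilde{\mathcal M}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cl}{{C\ell}}
\newcommand{\gtensor}{\mathbin{\hat\otimes}}
\newcommand{\Caldararu}{C\u{a}l\-d\u{a}\-raru}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
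\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\maketitle

\begin{abstract}
Addington showed that the derived category of a general intersection of four quadrics in $\PP^{2n-1}$, $n \ge 4$, is built from $2n-8$ line bundles and the twisted derived category of a small resolution of a double cover of $\PP^3$. We give a short proof, for the same resolution, Brauer class, and functor. The resolution parametrizes factorizations of a binary form, full faithfulness reduces to a calculation with matrices of linear forms, and generation holds because the projection of a skyscraper sheaf is indecomposable. Neither Koszul duality nor homological projective duality is used.
\end{abstract}

\section{Introduction}

The following notation is fixed throughout:
\begin{itemize}
\item $V$, a complex vector space of dimension $2n \ge 8$,
\item $L \cong \PP^3$, a general linear system of quadrics in $\PP V$,
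\item $X$, the base locus of $L$,
\item $\MM$, the double cover of $L$ whose branch locus is the surface of singular quadrics, and
\item $N = 2^{n-1}$ and $k = 2n-8$, so that $\omega_X = \OO_X(-k)$ and $\dim X = k+3$.
\end{itemize}
All we ask of a ``general'' $L$ is that $X$ be a smooth complete intersection of four quadrics, and that the members of $L$ of corank at least $1$, $2$, and $3$ form a surface, a finite set, and the empty set. Bertini's theorem provides this, since these loci have codimension $1$, $3$, and $6$ among all quadrics. The differentials of the four equations are then independent along $X$, so every $Q \in L$ is smooth along $X$. We write $D$ for bounded derived categories with coherent cohomology, and follow \cite{huybrechts} for semi-orthogonal decompositions and \cite{caldararu_thesis} for twisted sheaves.

For two quadrics, Bondal and Orlov \cite{bo} found the derived category of a hyperelliptic curve inside that of the intersection. For any number of quadrics, Kuznetsov \cite{kuznetsov_quadrics} obtained a description by sheaves of Clifford algebras from homological projective duality. For four, Addington \cite{addington} replaced these algebras by a small resolution $\Mt \to \MM$ and a Brauer class $\alpha$. His proof draws on a separate study of spinor sheaves on singular quadrics \cite{addington_spinor}. To get generation, he uses the graded Clifford algebra Koszul dual to $X$, and recovers its graded pieces from the cohomology of twisted bundles on $\Mt$.

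A second route has been opened by Cheng and Olander \cite{cheng_olander}, who extend work of Xie \cite{xie}. Using hyperbolic reduction, a moduli stack of spinor sheaves, and a descent theorem for Fourier--Mukai transforms, they describe the derived categories of even-dimensional quadric bundles of corank at most 2 over very general bases. Intersections of at most four quadrics are an application \cite[Prop.~8.7]{cheng_olander}.

We will do all the homological algebra on $X$ itself. In \S2 we define spinor bundles and prove that they satisfy a three-dimensional Serre duality. In \S3 we construct $\Mt$, $\alpha$, and an $\alpha$-twisted bundle $\cS$ on $X \times \Mt$, and check that they are Addington's. In \S4 and \S5 we prove the two halves of his result:
\begin{theorem*}[Addington \cite{addington}]
The Fourier--Mukai transform $F_\cS\colon D(\Mt,\alpha^{-1}) \to D(X)$ is fully faithful, and
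\[ D(X) = \langle \OO_X(-2n+9), \dotsc, \OO_X(-1), \OO_X, D(\Mt,\alpha^{-1}) \rangle. \]
\end{theorem*}
\noindent For $n=4$ the list of line bundles is empty and $F_\cS$ is an equivalence. The duality of \S2 shortens both halves. For the first, it leaves only $\Hom$ and $\Ext^1$ to compute. For the second, it makes the image of $F_\cS$ a direct summand of the complement of the line bundles, after which a comparison of degrees finishes the proof. No cohomology is computed on $\Mt$, and the derived category of the family of quadrics never appears. Beyond textbook material we quote only the twisted form of the Bondal--Orlov criterion and the existence of adjoints, on which \cite{addington} relies as well.

Several ideas are borrowed. Periodic resolutions are due to Eisenbud \cite{eisenbud}, and the matrices $A_i$, $B_i$ of \S4.2 are an instance of his operators. The dictionary between factorizations and Clifford modules is in \cite{beh}, and Lemma \ref{morita} is the Clifford algebra form of Kn\"orrer periodicity \cite{knoerrer}. Local models cut out by a binary form occur in \cite{addington,xie,cheng_olander}, and \cite{cheng_olander} also globalizes them through a moduli problem. The dimension shifting in Lemma \ref{duality} is that of \cite[\S4]{addington}. Deducing an equivalence from indecomposability is Bridgeland's method \cite{bridgeland}. Closest to our use of it is the work of Addington and Lehn on the K3 category of a cubic fourfold \cite[Props.~2 and 3]{addington_lehn}: they too use duality to cut down the $\Ext$ groups to be checked, and they compute maps between projections of points as in Lemma \ref{points}. A related degree estimate underlies Kuznetsov's notion of height \cite{kuznetsov_height}. What makes the method available here for every $n$ is that duality is needed only for the spinor bundles, so the category containing them need not be Calabi--Yau.

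\section{Spinor Bundles}

A \emph{factorization} of a quadratic form $q$ is a pair $(\phi,\psi)$ of square matrices of linear forms with
\[ \phi\psi = \psi\phi = q \cdot 1. \]
Equivalently, it is a $\ZZ/2$-graded module over the Clifford algebra $\Cl(q)$, with free even and odd parts of equal finite rank: a vector $v$ acts by $\phi(v)$ from odd to even and by $\psi(v)$ from even to odd. Morphisms and extensions are those of graded modules. The coefficients may be complex numbers or germs of holomorphic functions.

Suppose that $V = H \oplus K$ is an orthogonal splitting, where $H$ has a hyperbolic basis $e_1, f_1, \dotsc, e_{n-1}, f_{n-1}$ and $K$ has rank 2. Put $b = q|_K$, which may be zero, and $\Lambda = \Cl(q|_H) \cdot e_1 \dotsm e_{n-1}$. The even and odd parts of $\Lambda$ are free of rank $N/2$.

\begin{lemma}\label{morita}
The graded tensor product $J \mapsto \Lambda \gtensor J$ is an equivalence from graded $\Cl(b)$-modules to graded $\Cl(q)$-modules. It turns a product of linear forms $b = \ell m$ into an $N \times N$ factorization of $q$. If $b$ takes an invertible value, then every $N \times N$ factorization of $q$ arises in this way, up to isomorphism.
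\end{lemma}
\begin{proof}
We have $\Cl(q) = \Cl(q|_H) \gtensor \Cl(b)$ and $\Cl(q|_H) = \End \Lambda$ \cite[Ch.~IV]{knus}, so the first statement is Morita equivalence. The second is a count of ranks. For the third, if $\Lambda \gtensor J$ is free of rank $2N$ then $J$ is free of rank 2, the coefficient ring being local. A vector on which $b$ is invertible identifies the even and odd parts of $J$, so each has rank 1.
\end{proof}

Now let $q$ be an equation of some $Q \in L$, and let $(\phi,\psi)$ be an $N \times N$ factorization of $q$. On $X$ we get a complex
\begin{equation}\label{periodic}
\dotsb \xrightarrow{\phi} \OO_X(-2)^N \xrightarrow{\psi} \OO_X(-1)^N \xrightarrow{\phi} \OO_X^N \xrightarrow{\psi} \OO_X(1)^N \xrightarrow{\phi} \dotsb.
\end{equation}
It is exact on the fiber over each $[v] \in X$. Indeed, $Q$ is smooth there, so there is a $v'$ with $dq_v(v') = 1$. Differentiating $\phi\psi = q$ gives $\phi(v)\psi(v') + \phi(v')\psi(v) = 1$, and likewise with $\phi$ and $\psi$ exchanged, which is a contracting homotopy. The ranks of $\phi(v)$ and $\psi(v)$ therefore add up to $N$, so by semicontinuity they are locally constant, even when the factorization moves in a family. Thus the cokernels $S$ and $T$ of $\phi, \psi\colon \OO_X(-1)^N \to \OO_X^N$ are vector bundles, and we have exact sequences
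\begin{equation}\label{short}
0 \to S \to \OO_X(1)^N \to T(1) \to 0, \qquad 0 \to T \to \OO_X(1)^N \to S(1) \to 0.
\end{equation}
We call $S$ the \emph{spinor bundle} of $(\phi,\psi)$.

Complete $q$ to a basis $q, q_1, q_2, q_3$ of the quadratic equations of $X$. Let $Y$ be the complete intersection $q_1 = q_2 = q_3 = 0$, and $R$ its homogeneous coordinate ring. Then $q$ is not a zero divisor in $R$.

\begin{lemma}\label{cohomology}
For $j \ge -k$ we have $H^0(S(j)) = R_j^N / \phi R_{j-1}^N$ and $H^{>0}(S(j)) = 0$. In particular $S \ne 0$.
\end{lemma}
\begin{proof}
On $Y$ the map $\phi$ is injective because $\psi\phi = q$, and its cokernel is killed by $q = \phi\psi$. So there is an exact sequence
\[ 0 \to \OO_Y(-1)^N \xrightarrow{\phi} \OO_Y^N \to S \to 0. \]
Since $Y$ is a complete intersection with $\omega_Y = \OO_Y(-k-2)$, we have $H^0(\OO_Y(j)) = R_j$ and $H^{>0}(\OO_Y(j)) = 0$ for $j \ge -k-1$.
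\end{proof}

Any $k$ consecutive line bundles $\OO_X(j)$ form an exceptional collection, by Kodaira vanishing. Put
\[ \cA = {}^\perp\langle \OO_X(-k+1), \dotsc, \OO_X \rangle = \langle \OO_X(1), \dotsc, \OO_X(k) \rangle^\perp, \]
where the second equality is Serre duality. Then
\begin{equation}\label{sod}
D(X) = \langle \OO_X(-k+1), \dotsc, \OO_X, \cA \rangle,
\end{equation}
and the theorem asserts that $F_\cS$ is an equivalence onto $\cA$. By Lemma \ref{cohomology}, every spinor bundle belongs to $\cA$.

\begin{lemma}\label{duality}
If $S$ is a spinor bundle and $E \in \cA$, then
\[ \Ext^i(S,E) \cong \Ext^{3-i}(E,S)^* \quad \text{for all } i. \]
\end{lemma}
\begin{proof}
We have $\Ext^*(\OO_X(j),E) = 0$ for $1 \le j \le k$, and $k$ is even, so twists of \eqref{short} give
\[ \Ext^i(S,E) \cong \Ext^{i+1}(T(1),E) \cong \dotsb \cong \Ext^{i+k}(S(k),E). \]
(For $k=0$ there are no steps.) As $\omega_X = \OO_X(-k)$ and $\dim X = k+3$, the last group is Serre dual to $\Ext^{3-i}(E,S)$.
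\end{proof}

\section{Construction of the Resolution and the Twisted Bundle}

\subsection{Local Models}
On an affine chart of $L$, choose equations $q_u$ depending affine-linearly on the point $u$. Each has rank at least $2n-2$. By completing squares and extracting square roots of units, we can therefore cover $L$ by analytic open sets $U$ over which $V$ has a holomorphic frame giving a splitting $H \oplus K$ as in \S2. In this frame $q_u$ is the sum of a constant hyperbolic form and a binary form $b_u$. Let
\[ \Gamma_U = \{ (u,[w]) \in U \times \PP^1 : b_u(w) = 0 \}. \]
Its fiber over $u$ is two points, one point, or $\PP^1$, according as $q_u$ has corank 0, 1, or 2.

\begin{lemma}
$\Gamma_U$ is a smooth 3-fold.
\end{lemma}
\begin{proof}
Suppose that $b_u(w)$ vanishes together with all its derivatives in $u$ and $w$. Then the function $q_u(v)$ on $U \times V$ vanishes with all its derivatives at the point $(u,v)$, where $v = (0,w) \in H \oplus K$. Read this in constant coordinates on $V$. The vanishing of the function and its $u$-derivatives says that $[v] \in X$, and the vanishing of its $v$-derivatives says that the quadric $q_u = 0$ is singular at $[v]$. But every member of $L$ is smooth along $X$.
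\end{proof}

Locally on $\Gamma_U$, choose a holomorphically varying non-zero linear form $\ell$ on $K$ with $\ell(w) = 0$. Then $b_u = \ell m$ for a unique linear form $m$, and Lemma \ref{morita} gives a family of $N \times N$ factorizations of $q_u$, which we call \emph{tautological}. Since $\ell$ is unique up to a unit, this family is well defined up to local isomorphism. Since $\ell \ne 0$, its only automorphisms are invertible functions.

\begin{lemma}\label{universal}
Suppose that $U$ contains no quadric of corank 2. Let $f\colon Z \to U$ be a map of complex manifolds, and let $(\phi,\psi)$ be a holomorphic family of $N \times N$ factorizations of the forms $q_{f(z)}$. Then $f$ has a unique lift $Z \to \Gamma_U$ along which the tautological family pulls back to one locally isomorphic to $(\phi,\psi)$.
\end{lemma}
\begin{proof}
Here $b_u \ne 0$ for all $u$. By Lemma \ref{morita}, near each point of $Z$ the family comes from a product $b = \ell m$, unique up to replacing $(\ell,m)$ by $(\lambda\ell, \lambda^{-1}m)$ for a unit $\lambda$. The form $\ell$ is nowhere zero, and $(f, \ker \ell)$ is the only lift with the required property.
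\end{proof}

\subsection{Gluing}
Shrink the sets $U$ so that each of the finitely many quadrics of corank 2 lies in only one of them. The universal property in Lemma \ref{universal} does not involve the splitting. Nor does it depend on the choice of equations, since $(\phi,\psi) \mapsto (\phi,\lambda\psi)$ identifies factorizations of $q$ with those of $\lambda q$. Hence over each overlap $U \cap U'$ there is a unique isomorphism between $\Gamma_U$ and $\Gamma_{U'}$ under which the tautological families are locally isomorphic. By uniqueness these isomorphisms satisfy the cocycle condition, and the $\Gamma_U$ glue to a complex 3-fold $\Mt$, smooth and with a proper map to $L$. From the description of the fibers, the Stein factorization of this map is the double cover $\MM$, and $\Mt \to \MM$ is a small resolution.

On a fine enough open cover of $\Mt$, choose tautological families and isomorphisms between them on double overlaps. Going around a triple overlap gives an automorphism, that is, an invertible function. These functions form a cocycle, with class $\alpha \in H^2(\Mt,\OO_\Mt^*)$, and the cokernels of the matrices $\phi$ form an $\alpha$-twisted vector bundle $\cS$ on $X \times \Mt$. Its restriction $S_p$ to $X \times \{p\}$ is a spinor bundle. Its restriction to $\{x\} \times \Mt$ is a non-zero twisted vector bundle, so $\alpha \in \Br(\Mt)$.

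\subsection{Comparison with Addington's Construction}
This subsection only confirms that we are proving the same theorem. The construction in \cite[\S3]{addington} starts from local families of isotropic subspaces $\Pi \subset V$ of dimension $n-1$ with $\Pi \cap \ker q_u = 0$. Its charts parametrize the isotropic $n$-dimensional subspaces $W \supset \Pi$, and its bundles are the spinor bundles of the left ideals $\Cl(q) \cdot \det W$.

A local frame $e_1, \dotsc, e_{n-1}$ of any such $\Pi$ extends to a hyperbolic frame, so it gives one of our splittings, with $\Pi^\perp = \Pi \oplus K$. Thus $W = \Pi \oplus \CC w$ with $b(w) = 0$, and the chart is $\Gamma_U$. The ideal is $\Lambda \gtensor \Cl(b)w$. If $\ell(w') = 1$, then $\Cl(b)w$ has basis $w, w'w$, and $v \in K$ sends $w$ to $\ell(v) w'w$, so $\Cl(b)w$ is the factorization $(\ell,m)$. The charts and the local families therefore agree, and the gluing is unique up to scalars. In particular every choice of small resolution allowed in \cite{addington} is allowed here.

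\section{Embedding of $D(\Mt,\alpha^{-1})$}

We use the following general result.
\begin{theorem*}[Bondal--Orlov \cite{bo}; \Caldararu\ {\cite[Thm.~3.2.1]{caldararu_thesis}} in this form]
Let $X$ be a smooth complex projective variety, $Z$ a compact complex manifold, $\alpha \in \Br(Z)$, and $\cS$ an $\alpha$-twisted vector bundle on $X \times Z$, with restrictions $S_p$ to $X \times \{p\}$. Then
\[ F_\cS = R\pi_{X*}(\cS \otimes \pi_Z^*(-))\colon D(Z,\alpha^{-1}) \to D(X) \]
is fully faithful provided that $\Hom(S_p,S_p) = \CC$ for all $p$, and that $\Ext^i(S_p,S_{p'}) = 0$ unless $p = p'$ and $0 \le i \le \dim Z$.
\end{theorem*}

Fix $p, p' \in \Mt$, and write $S = S_p$ and $S' = S_{p'}$. By Lemma \ref{duality}, $\Ext^i(S,S')$ is dual to $\Ext^{3-i}(S',S)$, so it vanishes for $i > 3$ as well as for $i<0$. By the same duality, it is enough to prove that $\Hom(S,S) = \CC$ and that $\Hom(S,S') = \Ext^1(S,S') = 0$ whenever $p \ne p'$.

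Let $Q, Q' \in L$ be the images of $p, p'$, with equations $q, q'$ and tautological factorizations $(\phi,\psi)$, $(\phi',\psi')$. Let $q_1, q_2, q_3$ span a plane in $L$ missing $Q$ and $Q'$, define $R$ as in \S2, and scale $q'$ so that
\[ q' = q + c_1 q_1 + c_2 q_2 + c_3 q_3, \qquad c_i \in \CC. \]
The forms $q, q_1, q_2, q_3$ are a regular sequence, so they have no linear syzygies. If $Q = Q'$ then $q = q'$, and we compute both factorizations in one chart $\Gamma_U$. They then come from products $b = \ell m = \ell' m'$, where $\ell, \ell'$ is a basis of $K^*$ if $p \ne p'$.

Resolve $S$ by the left half of \eqref{periodic}. By Lemma \ref{cohomology} for $S'$, the groups $\Ext^*(S,S')$ are the cohomology of the complex
\begin{equation}\label{ext}
\Mat_0 \xrightarrow{\ \cdot\,\phi\ } \Mat_1/\phi' \Mat_0 \xrightarrow{\ \cdot\,\psi\ } \Mat_2/\phi' \Mat_1 \to \dotsb,
\end{equation}
where $\Mat_j$ is the space of $N \times N$ matrices with entries in $R_j$. The equations below hold in the polynomial ring unless we say otherwise.

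\subsection{Hom between spinor bundles}
By \eqref{ext}, a map $S \to S'$ is a constant matrix $A$ such that $A\phi = \phi' B$ for some constant $B$, necessarily unique. Multiplying by $\psi'$ on the left and $\psi$ on the right gives
\[ q\,\psi' A = q' B \psi. \]
If $Q \ne Q'$ then, there being no linear syzygies, $\psi' A = 0$ and so $A = 0$. If $Q = Q'$ then $\psi' A = B\psi$, so $(A,B)$ is a morphism of factorizations. By Lemma \ref{morita} it comes from a pair of scalars $(\lambda,\mu)$ with $\lambda\ell = \mu\ell'$. For $p = p'$, where $\ell = \ell'$, this forces $\lambda = \mu$, so $\Hom(S,S) = \CC$. For $p \ne p'$ it forces $\lambda = \mu = 0$.

\subsection{$\Ext^1$ between different spinor bundles}
Let $p \ne p'$. By \eqref{ext}, a class in $\Ext^1(S,S')$ is represented by a matrix $\xi$ of linear forms with
\begin{equation}\label{first}
\xi\psi + \phi'\eta = \textstyle\sum q_i A_i
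\end{equation}
for some linear $\eta$ and constant $A_1, A_2, A_3$. The class is zero if $\xi = A\phi - \phi' B$ with $A$ and $B$ constant.

Multiply \eqref{first} by $\psi'$ on the left and $\phi$ on the right. In $R$, where $q' = q$, the result is $q(\psi'\xi + \eta\phi) = 0$. As $q$ is not a zero divisor in $R$, there are constant $B_i$ with
\begin{equation}\label{second}
\psi'\xi + \eta\phi = \textstyle\sum q_i B_i.
\end{equation}
Now multiply \eqref{second} by $\phi'$ on the left, multiply \eqref{first} by $\phi$ on the right, and subtract. This gives $(q'-q)\xi = \sum q_i(\phi' B_i - A_i\phi)$, and since there are no linear syzygies,
\begin{equation}\label{key}
c_i\,\xi = \phi' B_i - A_i \phi, \qquad i = 1, 2, 3.
\end{equation}

If $Q \ne Q'$ then some $c_i \ne 0$, and \eqref{key} shows that the class is zero.

If $Q = Q'$ then \eqref{key} says that each $A_i$ is a map $S \to S'$, so $A_i = B_i = 0$ by the previous subsection. Equations \eqref{first} and \eqref{second} now say that
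\[ \begin{pmatrix} \phi' & \xi \\ 0 & \phi \end{pmatrix}, \ \begin{pmatrix} \psi' & \eta \\ 0 & \psi \end{pmatrix} \]
is a factorization of $q$, an extension of $(\phi,\psi)$ by $(\phi',\psi')$. By Lemma \ref{morita} it comes from an extension
\[ \begin{pmatrix} \ell' & \sigma \\ 0 & \ell \end{pmatrix}, \ \begin{pmatrix} m' & \tau \\ 0 & m \end{pmatrix}, \qquad \sigma, \tau \in K^*, \quad \ell'\tau + \sigma m = 0. \]
Because $\ell$ and $\ell'$ span $K^*$, unipotent upper triangular changes of basis make $\sigma = 0$, and then $\tau = 0$ too. So both extensions split. A splitting of the first one expresses $\xi$ as $A\phi - \phi' B$, and again the class is zero.

This proves that $F_\cS$ is fully faithful.

\section{Semi-Orthogonal Decomposition of $D(X)$}

Let $\cB$ be the essential image of $F_\cS$. In view of \eqref{sod}, it remains to show that $\cB = \cA$.

By duality for smooth proper maps, $F_\cS$ has left and right adjoints (\cite[Chs.~2--3]{caldararu_thesis}; see also \cite[\S4]{caldararu_elliptic}). If an object of $D(X)$ is orthogonal on one side to every $S_p = F_\cS \OO_p$, then the corresponding adjoint takes it to an object orthogonal to all skyscraper sheaves, hence to zero. Such an object is therefore orthogonal on that side to all of $\cB$. Applying this to $\OO_X(1), \dotsc, \OO_X(k)$, we get $\cB \subset \cA$.

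Let $\cC = \cB^\perp \cap \cA$. For $E \in \cC$, Lemma \ref{duality} gives $\Ext^*(E,S_p) = 0$ for all $p$, so $\cB$ and $\cC$ are orthogonal in both directions. The right adjoint places each $P \in \cA$ in a triangle $P' \to P \to P'' \to P'[1]$ with $P' \in \cB$ and $P'' \in \cC$. The last map vanishes, so $P = P' \oplus P''$. Thus every indecomposable object of $\cA$ lies in $\cB$ or in $\cC$.

\begin{lemma}\label{points}
For each $x \in X$ there is a $P \in \cA$ with $\Hom(P,P) = \CC$ and
\[ \Ext^*(P,E) \cong \Ext^*(\OO_x,E) \quad \text{for all } E \in \cA. \]
\end{lemma}
\begin{proof}
We mutate $P_0 = \OO_x$ past $\OO_X(k), \dotsc, \OO_X(1)$. That is, for $0 \le j < k$ we complete the evaluation map to a triangle
\[ G_j \to P_j \to P_{j+1}, \qquad G_j = \RHom(\OO_X(k-j),P_j) \otimes \OO_X(k-j). \]
Then $P = P_k$ lies in $\cA$, and the displayed isomorphism holds because $\Ext^*(G_j,E) = 0$ for $E \in \cA$.

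By induction, $P_j$ and $G_j$ have no cohomology sheaves in degrees below $-j$. So $G_j$ and $G_j[1]$ are sums of shifted line bundles $\OO_X(k-j)[i]$ with $i \le k$. Since $k < \dim X$, these receive no non-zero maps from $\OO_x$, and hence $\Hom(\OO_x,P_{j+1}) \cong \Hom(\OO_x,P_j)$. It follows that
\[ \Hom(P,P) \cong \Hom(\OO_x,P) \cong \Hom(\OO_x,\OO_x) = \CC. \qedhere \]
\end{proof}

This $P$ is indecomposable. It does not lie in $\cC$, because $S_p$ is a non-zero vector bundle and so $\Ext^*(P,S_p) \cong \Ext^*(\OO_x,S_p) \ne 0$. Hence $P \in \cB$. For any $E \in \cC$ we conclude that
\[ \Ext^*(\OO_x,E) \cong \Ext^*(P,E) = 0. \]
As $x$ was arbitrary, $E = 0$. So $\cC = 0$ and $\cB = \cA$, and the theorem is proved. \qed

\begin{thebibliography}{10}

\bibitem{addington}
N.~Addington.
\newblock The derived category of the intersection of four quadrics.
\newblock arXiv:0904.1764, 2009.

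\bibitem{addington_spinor}
N.~Addington.
\newblock Spinor sheaves on singular quadrics.
\newblock arXiv:0904.1766, 2009.

\bibitem{addington_lehn}
N.~Addington and M.~Lehn.
\newblock On the symplectic eightfold associated to a {P}faffian cubic fourfold.
\newblock {\em J. Reine Angew. Math.}, 731:129--137, 2017.
\newblock Numbering as in arXiv:1404.5657.

\bibitem{bo}
A.~I. Bondal and D.~O. Orlov.
\newblock Semiorthogonal decomposition for algebraic varieties.
\newblock alg-geom/9506012, 1995.

\bibitem{bridgeland}
T.~Bridgeland.
\newblock Equivalences of triangulated categories and {F}ourier--{M}ukai transforms.
\newblock {\em Bull. London Math. Soc.}, 31(1):25--34, 1999.

\bibitem{beh}
R.-O. Buchweitz, D.~Eisenbud, and J.~Herzog.
\newblock Cohen--{M}acaulay modules on quadrics.
\newblock In {\em Singularities, representation of algebras, and vector bundles}, Lecture Notes in Math. 1273, pages 58--116. Springer, 1987.

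\bibitem{caldararu_thesis}
A.~\Caldararu.
\newblock {\em Derived categories of twisted sheaves on {C}alabi--{Y}au manifolds}.
\newblock PhD thesis, Cornell, 2000.

\bibitem{caldararu_elliptic}
A.~\Caldararu.
\newblock Derived categories of twisted sheaves on elliptic threefolds.
\newblock {\em J. Reine Angew. Math.}, 544:161--179, 2002.

\bibitem{cheng_olander}
R.~Cheng and N.~Olander.
\newblock Derived categories of quadric bundles and moduli stacks of spinor sheaves.
\newblock arXiv:2602.20263, 2026.

\bibitem{eisenbud}
D.~Eisenbud.
\newblock Homological algebra on a complete intersection, with an application to group representations.
\newblock {\em Trans. Amer. Math. Soc.}, 260(1):35--64, 1980.

\bibitem{huybrechts}
D.~Huybrechts.
\newblock {\em Fourier--{M}ukai transforms in algebraic geometry}.
\newblock Oxford Univ. Press, 2006.

\bibitem{knoerrer}
H.~Kn\"orrer.
\newblock Cohen--{M}acaulay modules on hypersurface singularities {I}.
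\newblock {\em Invent. Math.}, 88:153--164, 1987.

\bibitem{knus}
M.-A. Knus.
\newblock {\em Quadratic and {H}ermitian forms over rings}.
\newblock Grundlehren Math. Wiss. 294. Springer, 1991.

\bibitem{kuznetsov_quadrics}
A.~Kuznetsov.
\newblock Derived categories of quadric fibrations and intersections of quadrics.
\newblock {\em Adv. Math.}, 218:1340--1369, 2008.

\bibitem{kuznetsov_height}
A.~Kuznetsov.
\newblock Height of exceptional collections and {H}ochschild cohomology of quasiphantom categories.
\newblock {\em J. Reine Angew. Math.}, 708:213--243, 2015.

\bibitem{xie}
F.~Xie.
\newblock Residual categories of quadric surface bundles.
\newblock arXiv:2203.01031, 2022.

\end{thebibliography}

\end{document}
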